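\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\ETC}{\mathrm{ETC}}
\newcommand{\QR}{\mathrm{QRETC}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prbm}{Problem}[section]

\begin{document}

\begin{center}
\Large Irreducible plane curves of arbitrary degree\\ and\\ the number of their quadratic residue conics
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tokunaga counted the even tangential conics through a point of an irreducible plane quartic, and those among them which are quadratic residues modulo the quartic. We treat irreducible curves of every degree $d\ge5$, with arbitrary singularities. The largest possible number of even tangential quadratic residue conics is $16$ for $d=5$, and it has exact order $\log d$ as $d\to\infty$: it lies between $(1-o(1))\log_2d$ and $2.27\log_2d$. We also give a sharp upper bound for the genus of a curve with $k$ such conics, and show that a curve of geometric genus $g$ and degree $d>12g+108$ has at most seven even tangential conics.
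\end{abstract}

\section*{Introduction}

We work over $\CC$, and a conic always means a smooth conic. Let $D\subset\PP^2$ be an irreducible curve of degree $d$ and geometric genus $g$. We use the terminology of Tokunaga \cite{To}.

\begin{defin}
Let $B\ne D$ be a smooth plane curve of even degree.
\begin{enumerate}
\item[(i)] $B$ is \emph{even tangential} to $D$ if, at each $P\in B\cap D$, the curve $D$ is smooth and the intersection multiplicity $I_P(B,D)$ is even.
\item[(ii)] $B$ is a \emph{quadratic residue} mod $D$, written $(B/D)=1$, if the preimage of $D$ in the double cover of $\PP^2$ branched along $B$ has two components.
\end{enumerate}
Let $\ETC(D)$ be the set of all conics even tangential to $D$, and let $\QR(D)$ be the subset where $(C/D)=1$.
\end{defin}

For a quartic these conics move in one-parameter families. The main theorem of \cite{To} lists, for every irreducible quartic and every smooth point on it, how many members of $\ETC$ and of $\QR$ pass through the point. Its proof uses the Mordell--Weil lattice of a rational elliptic surface and is special to degree $4$. The later counts in \cite{TT} and \cite{Tu} also concern quartics. In higher degree, Artal Bartolo and Tokunaga \cite{AT} and Bannai and Shirane \cite{BS} studied how a nodal curve splits with respect to one given conic, and obtained Zariski tuples. We know of no earlier answer to the counting problem itself:

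\begin{prbm}
Let $D$ be an irreducible plane curve of degree $d\ge5$.
\begin{enumerate}
\item[(i)] How large can $\QR(D)$ be?
\item[(ii)] How does the genus of $D$ restrict $\sharp\ETC(D)$ and $\sharp\QR(D)$?
\end{enumerate}
\end{prbm}

Let $N(d)$ be the supremum of $\sharp\QR(D)$ over all irreducible curves of degree $d$. No point is prescribed, and nothing is assumed about the singularities of $D$ or the mutual position of the conics. Our main result determines the order of growth of $N(d)$.

\begin{thm}\label{thm:main}
$N(d)$ has exact order $\log d$. More precisely:
\begin{enumerate}
\item[(i)] $N(d)$ is finite for all $d\ge5$, and $N(5)=16$.
\item[(ii)] $N(d)\ge k$ if $2^k$ divides $d$ or if $d>k2^k$. In particular,
\[
N(d)>\log_2d-\log_2\log_2d-1 .
\]
\item[(iii)] $N(d)<3\log_2d+2$ for $d\ge5000$. Moreover,
\[
N(d)\le c\log_2d+O(\log\log d),\qquad c=\eta\Big(\frac12-\frac1{\sqrt6}\Big)^{-1}=2.26\ldots,
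\]
where $\eta(x)=-x\log_2x-(1-x)\log_2(1-x)$.
\end{enumerate}
\end{thm}

The upper bound comes from two inequalities for the genus which point in opposite directions.

\begin{thm}\label{thm:genus}
Let $D$ be an irreducible plane curve of degree $d\ge5$ and geometric genus $g$, and let $k\ge1$.
\begin{enumerate}
\item[(i)] If $\sharp\QR(D)\ge k$, then
\[
2g-2\le(k-3)d+\frac{d^2}{2^k}.
\]
Whenever $2^k$ divides $d$, equality holds for some such $D$.
\item[(ii)] If $\sharp\ETC(D)\ge k$ and $d\ge3k^2$, then $2g-2>(k-8)d/3$.
\item[(iii)] If $d>12g+108$, then $\sharp\ETC(D)\le7$.
\end{enumerate}
\end{thm}

The proof of (i) also works for $d=4$. There the case $k=1$ is the fact, visible in the table of \cite{To}, that a quartic of genus at least $2$ has $\QR=\emptyset$. The two theorems together give a bound which does not involve the degree.

\begin{cor}\label{cor:main}
For irreducible curves of degree at least $5$ we have $\sharp\QR(D)=O(\log(g+2))$ with an absolute constant. This order of growth cannot be lowered.
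\end{cor}

We do not determine the leading constant of $N(d)$; see Remark~\ref{rem:open}.

The paper has five sections. In \S1 we attach signs to quadratic residue conics, restrict them by the Hodge index theorem, and construct examples. In \S2 we recall Langer's orbifold Euler numbers. Theorem~\ref{thm:genus} is proved in \S3, and Theorem~\ref{thm:main} in \S4. In \S5 we replace conics by smooth curves of any even degree.

\section{Preliminaries on splitting curves}

Put $\gamma=(2g-2)/d$, and let $\delta=\sum_P\delta_P$ be the sum of the delta invariants of $D$. Then
\begin{equation}\label{eq:delta}
2\delta=d^2-3d-\gamma d,\qquad \gamma\ge-2/d .
\end{equation}

\subsection{Signs at the singular points}

Let $\nu:\widetilde D\to D$ be the normalization and let $C=\{q=0\}\in\QR(D)$. The condition $(C/D)=1$ says that $\nu^*q=s^2$ for some $s\in H^0(\widetilde D,\nu^*\mathcal O(1))$. Let $b,b'$ be two branches of $D$ at a singular point $P$, viewed as points of $\widetilde D$. Since $q(P)\ne0$, we obtain a sign
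\[
\varepsilon_C(b,b')=s(b)/s(b')\in\{\pm1\}.
\]
In general, a \emph{sign function} is a function $\varepsilon(b,b')=\sigma(b)\sigma(b')$ on pairs of branches at a common point, where $\sigma$ takes values in $\{\pm1\}$. If $D$ has $r_P$ branches at $P$, the sign functions form a group of order $2^t$, where $t=\sum_P(r_P-1)$. The \emph{weight} of $\varepsilon$ is
\[
w(\varepsilon)=\sum_{\{b,b'\}}I(b,b')\,\frac{1-\varepsilon(b,b')}2 .
\]
The sum is over unordered pairs of distinct branches at a common point, and $I(b,b')$ is their intersection multiplicity. Note that $t\le\sum I(b,b')\le\delta$. For a finite set $A\subset\QR(D)$ put $\varepsilon_A=\prod_{C\in A}\varepsilon_C$.

\begin{lem}\label{lem:hodge}
If $A\neq\emptyset$, then $4w(\varepsilon_A)\ge d^2-2d\,\sharp A$.
\end{lem}

For a nodal curve and one conic of simple contact, this is the count of nodes in \cite[\S2]{BS}.

\begin{proof}
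Take the canonical resolution of the double plane branched along $B=\sum_{C\in A}C$. It is a smooth double cover $Z\to S$, where $\rho:S\to\PP^2$ is a sequence of blow-ups over $\Sing B$. Its branch curve is
\[
B_S=\rho^*B-2\sum_j\lfloor m_j/2\rfloor\calE_j ,
\]
where $m_j\ge2$ and the $\calE_j$ are the total transforms of the exceptional curves. Suppose that $n$ of the centres lie on the strict transforms of $D$. They are smooth points of these transforms. Hence the strict transform $\overline D\subset S$ satisfies
\[
\overline D^2=d^2-n,\qquad \overline D\cdot B_S\le2d\,\sharp A-2n .
\]
The equation of $B$ is a square on $\widetilde D$, so $\overline D$ pulls back to a sum $D^++D^-$ of two conjugate curves.

Over a point where $\overline D$ meets $B_S$ with multiplicity $2l$, the curves $D^\pm$ have local equations $z=\pm u^l$ and meet with multiplicity $l$. Over a singular point of $D$ the cover is \'etale. At each of the two points above it, two branches $b,b'$ belong to different curves $D^\pm$ exactly when $\varepsilon_A(b,b')=-1$. There are no other intersections, so
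\begin{equation}\label{eq:DD}
D^+\cdot D^-=\tfrac12\overline D\cdot B_S+2w(\varepsilon_A).
\end{equation}
The class $D^+-D^-$ is orthogonal to the pull-back of a line. By the Hodge index theorem its square is at most $0$, that is, $4D^+\cdot D^-\ge(D^++D^-)^2=2\overline D^2$. Therefore $4w(\varepsilon_A)\ge\overline D^2-\overline D\cdot B_S\ge d^2-2d\,\sharp A$.
\end{proof}

\begin{cor}\label{cor:finite}
If $d\ge5$, the map $C\mapsto\varepsilon_C$ is injective on $\QR(D)$ and omits the trivial sign function. Thus $\sharp\QR(D)\le2^t-1$.
\end{cor}

\begin{proof}
Lemma~\ref{lem:hodge} gives $w(\varepsilon_A)>0$ for $\sharp A=1,2$.
\end{proof}

\subsection{Averaging over sets of conics}

We next use a positivity argument familiar from coding theory (cf.\ \cite{De}).

\begin{prop}\label{prop:upper}
If $\sharp\QR(D)\ge k\ge1$, then
\begin{align}
\gamma&\le k-3+d/2^k,\label{eq:cube}\\
\gamma&\le\frac{4h(k-h)}k-3+d\Big/\binom kh\qquad(h=0,1,\dots,k).\label{eq:sphere}
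\end{align}
\end{prop}

\begin{proof}
Fix $k$ members of $\QR(D)$ and a nonempty family $\calF$ of subsets of them. Choose $A,A'\in\calF$ independently and uniformly, and let $\lambda$ be the mean cardinality of the symmetric difference $A\triangle A'$.

For each pair of branches, the mean of $\varepsilon_{A\triangle A'}(b,b')$ is the square of the mean of $\varepsilon_A(b,b')$, so it is nonnegative. Hence the mean of $4w(\varepsilon_{A\triangle A'})$ is at most $2\delta$. On the other hand, $A=A'$ has probability $1/\sharp\calF$. By Lemma~\ref{lem:hodge}, the same mean is at least $d^2(1-1/\sharp\calF)-2d\lambda$. With \eqref{eq:delta} this yields
\[
\gamma\le2\lambda-3+d/\sharp\calF .
\]
The family of all subsets has $\lambda=k/2$. The family of subsets with $h$ elements has $\lambda=2h(k-h)/k$.
\end{proof}

\subsection{Curves with many quadratic residue conics}

Our examples come from Kummer covers of the plane, as in \cite{Hi}.

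\begin{prop}\label{prop:examples}
Let $k\ge1$. If $2^k\mid d$ or $d>k2^k$, there is an irreducible curve $D$ of degree $d$ with $\sharp\QR(D)\ge k$. If $2^k\mid d$, it can be chosen so that equality holds in \eqref{eq:cube}.
\end{prop}

\begin{proof}
Fix a line $\{\ell=0\}$ and general conics $C_i=\{q_i=0\}$, $1\le i\le k$, tangent to it at distinct points. By Bertini's theorem $\sum C_i$ has normal crossings. Also $q_i\equiv h_i^2\pmod\ell$ for some linear forms $h_i$. For $j\le k$ put
\[
X_j=\{s_1^2=q_1,\dots,s_j^2=q_j\}\subset\PP^{j+2}.
\]
This is a smooth irreducible surface of degree $2^j$. Write $H$ for the hyperplane class, $X=X_k$, and $\pi:X\to\PP^2$ for the projection. We have $K_X=(k-3)H$.

Let $M$ be very ample on $X$ and let $Y\in|M|$ be general. Then $Y$ is smooth and irreducible and misses the points over $\Sing(\sum C_i)$. Put $R=\pi^{-1}(\sum C_i)$. Away from those points, the length two subschemes contained in fibres of $\pi$ over $\sum C_i$ form a family of dimension one: they are pairs of conjugate points of $R$, or kernel directions of $d\pi$ along $R$. Each imposes two conditions on $|M|$, so $Y$ contains none of them.

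Thus $\pi|_Y$ is an embedding over a neighbourhood of each point of the nonempty set $\pi(Y\cap R)$. Hence $Y$ is the normalization of $D=\pi(Y)$, the degree of $D$ is $M\cdot H$, and $D$ is smooth at its points on $\sum C_i$. Since $q_i=s_i^2$ on $Y$, every $C_i$ lies in $\QR(D)$.

If $d=n2^k$, take $M=nH$. Adjunction gives $\gamma=k-3+n$, which is equality in \eqref{eq:cube}.

If $d>k2^k$, write $d=n2^k-\sum_{j\in J}2^{k-j}$ with $n\ge k+1$ and $J\subset\{1,\dots,k\}$. The surface $X_j$ contains the line $\Lambda_j=\{\ell=0,\ s_i=h_i\ (i\le j)\}$, and $|H-\Lambda_j|$ is base point free. Its pull-back $M_j$ to $X$ has $M_j\cdot H=2^k-2^{k-j}$. So $M=(n-\sharp J)H+\sum_{j\in J}M_j$ is very ample and $M\cdot H=d$.
\end{proof}

\section{Preliminaries on orbifold Euler numbers}

Let $S$ be a smooth surface and $\Delta$ a \emph{boundary}, that is, a $\QQ$-divisor with coefficients in $[0,1]$. We write lc for log canonical and use the following standard facts (see \cite{KM}).
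\begin{itemize}
\item $(S,\Delta)$ is lc at $P$ if $\mult_P\Delta\le1$, and is not lc at $P$ if $\mult_P\Delta>2$.
\item Convex combinations of lc boundaries are lc. Being lc is preserved when $K+\Delta$ is pulled back by a finite map.
\item If $\Delta=E+\Delta'$ with $E$ smooth and $I_P(E,\Delta')\le1$ at a point $P\in E$, then $(S,\Delta)$ is lc at $P$ (inversion of adjunction).
\end{itemize}

Langer \cite{La} attaches to an lc pair local numbers $e(P;\Delta)$, which depend only on the analytic germ at $P$. They equal $1$ off the support of $\Delta$, and $1-a$ at a smooth point of the support where the coefficient is $a$. For projective $S$, the number $e_{\rm orb}(S,\Delta)$ is the integral of $e(\,\cdot\,;\Delta)$ with respect to the topological Euler characteristic.

\begin{thm}[{\cite[Theorem 0.1, (0.2.3), Lemma 7.1]{La}}]\label{thm:langer}
Let $(S,\Delta)$ be lc.
\begin{enumerate}
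\item[(a)] If $S$ is projective and a multiple of $K_S+\Delta$ is effective, then $(K_S+\Delta)^2\le3e_{\rm orb}(S,\Delta)$.
\item[(b)] $e(P;\Delta)\le(1-\frac12\mult_P\Delta)^2\le1$.
\item[(c)] If $\pi:(S',P')\to(S,P)$ is a finite map of germs and $K_{S'}+\Delta'=\pi^*(K_S+\Delta)$ for a boundary $\Delta'$, then $e(P';\Delta')=\deg\pi\cdot e(P;\Delta)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:local}
Let $(S,\Delta)$ be lc at $P$.
\begin{enumerate}
\item[(i)] If a smooth component of coefficient $1$ passes through $P$, then $e(P;\Delta)\le0$.
\item[(ii)] If $\Delta=\frac12C+\alpha D$, with $C$ and $D$ smooth and tangent at $P$, then $e(P;\Delta)\le\frac12(1-\alpha)^2$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Take the local cyclic cover of degree $n$ along that component. By (b) and (c), $e(P;\Delta)\le1/n$ for every $n$.

(ii) On the local double cover along $C$ we have $\Delta'=\alpha\pi^*D$, which has multiplicity $2\alpha$. Apply (b) and (c).
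\end{proof}

\section{Proof of Theorem~\ref{thm:genus}}

Part (i) is contained in Propositions~\ref{prop:upper} and~\ref{prop:examples}. For the other parts we use Miyaoka's idea \cite{Mi} of giving the curve a small variable coefficient. The next inequality has the form of \cite[Theorem 1.3]{Mi} for the orbifold $(\PP^2,\frac12\sum C_i)$; see \cite{Sa} for a version on open surfaces. Since our conics may be in any position, we derive it directly from Theorem~\ref{thm:langer}.

\begin{prop}\label{prop:bmy}
Let $d\ge5$ and let $C_1,\dots,C_k\in\ETC(D)$ be distinct, $k\ge2$. For every rational $\alpha$ with $1/d\le\alpha\le1/4$,
\[
(k-3+\alpha d)^2\le3(3-k+\alpha\gamma d)+3\binom k2+\frac32\alpha^2(2\delta+kd).
\]
\end{prop}

\begin{proof}
\textsl{Step 1. An lc model.} Put $\Delta=\frac12\sum C_i+\alpha D$. On any blow-up of $\PP^2$ we use as boundary the strict transform of $\Delta$ plus the reduced exceptional divisor. First blow up every point of $\PP^2$ where $\mult\Delta>1$. Then, as long as the pair is not lc, blow up a point where it fails to be so. The support does not have normal crossings at such a point, so the process ends. Let $\rho:S\to\PP^2$ and $\Delta_S$ be the result.

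For a centre $Q$, let $\mu_Q$ be the multiplicity of the strict transform of $\Delta$ at $Q$, and let $\calE_Q$ be the total transform of the exceptional curve. Call $Q$ \emph{proper}, \emph{free} or \emph{satellite} if it lies on $0$, $1$ or $2$ exceptional curves. Put $x_Q=2-\mu_Q$, $1-\mu_Q$ or $-\mu_Q$ accordingly. Then $K_S+\Delta_S=\rho^*(K_{\PP^2}+\Delta)+\sum x_Q\calE_Q$, and so
\begin{equation}\label{eq:square}
(K_S+\Delta_S)^2=(k-3+\alpha d)^2-\sum_Qx_Q^2 .
\end{equation}

\textsl{Step 2. A multiple of $K_S+\Delta_S$ is effective.} Put $\Delta_0=\frac12(C_1+C_2)+\frac1dD\le\Delta$. Then $K_{\PP^2}+\Delta_0\sim_\QQ0$. Outside $C_1\cap C_2\cap D$ the multiplicity of $\Delta_0$ is at most $1$. At a point of this set, $D$ is smooth and $C_1+C_2$ has a singularity $A_{2l-1}$ with $l\le4$, whose lc threshold is $\frac12+\frac1{2l}\ge\frac58$. Since
\[
\Delta_0=\tfrac45\cdot\tfrac58(C_1+C_2)+\tfrac15\cdot\tfrac5dD,
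\]
the pair $(\PP^2,\Delta_0)$ is lc. It follows that $K_S+\Delta_S\ge\rho^*(K_{\PP^2}+\Delta_0)\sim_\QQ0$.

\medskip
\textsl{Step 3. Reduction to local estimates.} For $P\in\PP^2$, let $e_P$ be the integral of $e(\,\cdot\,;\Delta_S)$ over $\rho^{-1}(P)$. If $P$ is a centre, then $e_P\le0$ by Corollary~\ref{cor:local}(i). Let $a_P$ be the sum of the coefficients in $\Delta$ of all analytic branches through $P$. Then $e_P=1-a_P$ away from the singular points of $D+\sum C_i$, and the integral of $1-a_P$ over $\PP^2$ is $3-k+\alpha(2g-2)$. Theorem~\ref{thm:langer}(a) and \eqref{eq:square} give
\[
(k-3+\alpha d)^2\le3(3-k+\alpha\gamma d)+\sum_PT_P,\qquad
T_P=3(e_P-1+a_P)+\sum_{Q\text{ over }P}x_Q^2 .
\]
Here $P$ runs over the singular points of $D+\sum C_i$, and the centres over $P$ include $P$ itself if it is blown up. As the conics avoid $\Sing D$, each such $P$ falls under exactly one case of the following claim.

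\medskip
\noindent\textbf{Claim.} {\it
\begin{enumerate}
\item If $P$ lies on $D$ and on exactly one $C_i$, then $T_P\le\frac32\alpha^2$.
\item If $P$ lies on at least two $C_i$, then $T_P\le\frac34\sum_{i<j}I_P(C_i,C_j)$.
\item If $P\in\Sing D$, then $T_P\le3\alpha^2\delta_P$.
\end{enumerate}}

There are at most $kd$ points of the first kind, and $C_i\cdot C_j=4$. So the claim implies the proposition.

\medskip
\textsl{Case 1.} The point $P$ is not a centre. By Corollary~\ref{cor:local}(ii),
\[
T_P\le3\big(\tfrac12(1-\alpha)^2-1+\tfrac12+\alpha\big)=\tfrac32\alpha^2 .
\]

\textsl{Case 2.} If $P$ is not a centre, it lies on exactly two conics and not on $D$. Then $a_P=1$ and $e_P\le\frac14$, so $T_P\le\frac34$.

Let $P$ be a centre. All curves through $P$ are smooth there, so their strict transforms meet the exceptional divisor transversally at its smooth points. Hence every later centre $Q$ over $P$ is free, and $\mu_Q>1$ by inversion of adjunction. As $a_P=\mu_P$,
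\begin{equation}\label{eq:case2}
T_P\le(\mu_P^2-\mu_P+1)+\sum_{Q\ne P}(\mu_Q-1)^2 .
\end{equation}
Let $n_Q$ be the number of conics whose strict transforms pass through $Q$. By Noether's formula it suffices to bound \eqref{eq:case2} by $\frac34\sum_Q\binom{n_Q}2$. For $Q\ne P$ we have $1<\mu_Q\le\frac12n_Q+\frac14$, and hence
\[
(\mu_Q-1)^2\le\tfrac14(n_Q-1)^2\le\tfrac34\tbinom{n_Q}2 .
\]
Put $n=n_P$. If $P\notin D$, then $\mu_P=n/2$ and $n\ge3$, so
\[
\tfrac34\tbinom n2-(\mu_P^2-\mu_P+1)=\tfrac18(n^2+n-8)>0 .
\]
If $P\in D$, all $n$ conics are tangent to $D$. Their common tangent direction is then a centre $Q$ with $n_Q=n$ and $\mu_Q=\mu_P$, and we treat $P$ and $Q$ together. Since $n\ge2$ and $1<\mu_P\le\frac n2+\frac14$, their two terms add up to
\[
2\mu_P^2-3\mu_P+2\le\tfrac12n^2-n+\tfrac{11}8<2\cdot\tfrac34\tbinom n2 .
\]

\textsl{Case 3.} Here $\mu_Q=\alpha m_Q$, where $m_Q$ is the multiplicity of the strict transform of $D$. If $P$ is not a centre, then $a_P\le\alpha m_P$ and Theorem~\ref{thm:langer}(b) give
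\[
T_P\le\tfrac34\alpha^2m_P^2\le\tfrac32\alpha^2m_P(m_P-1)\le3\alpha^2\delta_P .
\]

Let $P$ be a centre, so that $\mu_P>1$. All sums below are over centres above $P$. The reduced exceptional divisor over $P$ is $\calE_P-\sum_{\rm sat}\calE_Q$, and every branch of $D$ at $P$ meets it. Thus $a_P\le\mu_P-\sum_{\rm sat}\mu_Q$, and
\[
T_P\le(\mu_P^2-\mu_P+1)+\sum_{\rm free}(1-\mu_Q)^2+\sum_{\rm sat}(\mu_Q^2-3\mu_Q).
\]
Let $Q$ be a free centre with $\mu_Q<1$, lying on the exceptional curve $E$. The pair is not lc at $Q$. Inversion of adjunction and Noether's formula give
\[
1<\mu_Q+\sum_{Q'}\mu_{Q'},
\]
where $Q'\neq Q$ runs over the points infinitely near to $Q$ on the strict transforms of both $E$ and $D$. Each $Q'$ lies on two exceptional curves, so the boundary has multiplicity greater than $2$ there. Hence $Q'$ is a satellite centre. Moreover $Q'$ determines $Q$, because $E$ is the older of the two exceptional curves through $Q'$. Since $(1-\mu_Q)^2\le1-\mu_Q$, the free centres with $\mu_Q<1$ contribute at most $\sum_{\rm sat}\mu_Q$ in total. Therefore
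\[
T_P\le(\mu_P^2-\mu_P+1)+\sum_{{\rm free},\ \mu_Q\ge1}(\mu_Q-1)^2+\sum_{\rm sat}(\mu_Q^2-2\mu_Q).
\]
Each term is at most $\frac32\mu_Q(\mu_Q-\alpha)=3\alpha^2\binom{m_Q}2$. For the first term this follows from $\mu_P>1$ and $\alpha\le\frac14$, and for the others it is immediate. As $\sum\binom{m_Q}2\le\delta_P$, the claim is proved.
\end{proof}

We now finish the proof of Theorem~\ref{thm:genus}. Suppose that $\sharp\ETC(D)\ge k\ge2$ and $d\ge4k$. Taking $\alpha=k/d$ in Proposition~\ref{prop:bmy} and using \eqref{eq:delta}, we find
\begin{equation}\label{eq:lower}
6\gamma\ge2k-15-\frac{3k(k-3-\gamma)}d .
\end{equation}

(ii) The case $k=1$ is trivial. If $k\ge2$ and $d\ge3k^2$, then $d\ge4k$, and the fraction in \eqref{eq:lower} is less than $1$ because $\gamma>-1$. Hence $3\gamma>k-8$.

(iii) Suppose that $d\ge12g+109$ and $\sharp\ETC(D)\ge8$. Then \eqref{eq:lower} with $k=8$ gives
\[
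d\le12g+108-24\gamma\le12g+108+48/d<12g+109,
\]
a contradiction. \qed

\section{Proof of Theorem~\ref{thm:main}}

Part (ii) is Proposition~\ref{prop:examples}; for the displayed bound take $k=\lfloor\log_2d-\log_2\log_2d\rfloor$.

\subsection{The upper bounds}

If $\sharp\QR(D)\ge j:=\lfloor\log_2d\rfloor$, then \eqref{eq:cube} and the inequality $2^\theta\le1+\theta$ for $0\le\theta\le1$ give
\begin{equation}\label{eq:log}
\gamma\le j-3+d/2^j\le\log_2d-2 .
\end{equation}
Let $d\ge5000$, so that $3(3\log_2d+3)^2\le d$. Suppose that $\sharp\QR(D)\ge k_0:=\lceil3\log_2d+2\rceil$. Theorem~\ref{thm:genus}(ii) applies to $k_0$ and yields
\[
k_0<3\gamma+8\le3\log_2d+2,
\]
which is absurd. This proves the first bound in (iii).

Now put $k=\sharp\QR(D)$, which we may assume positive. By the first bound, $d\ge3k^2$. Let $p=\frac12-\frac1{\sqrt6}$, so that $4p(1-p)=\frac13$, and let $h=\lfloor pk\rfloor$. Theorem~\ref{thm:genus}(ii) and \eqref{eq:sphere} give
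\[
\frac{k-8}3<\gamma\le\frac k3-3+d\Big/\binom kh .
\]
Hence $\binom kh<3d$. By Stirling's formula, $\log_2\binom kh=k\eta(p)+O(\log(k+1))$. As $k=O(\log d)$, the second bound in (iii) follows.

\subsection{Quintics}

Finiteness of $N(d)$ follows from Corollary~\ref{cor:finite}, since $t\le\binom{d-1}2$.

Let $d=5$ and $C\in\QR(D)$. The double plane $Z_C$ branched along $C$ is $\PP^1\times\PP^1$. The curves $D^\pm$ have bidegrees $(a,b)$ and $(b,a)$, where we may take $(a,b)=(2,3)$ or $(1,4)$. By \eqref{eq:DD}, $a^2+b^2=5+2w(\varepsilon_C)$. So $w(\varepsilon_C)$ is $4$ or $6$, respectively.

We first show that $\sharp\QR(D)\le16$. If $t\le4$, this follows from Corollary~\ref{cor:finite}. Let $t\ge5$. A point with $r\ge2$ branches contributes at least $\binom r2$ to $\sum I(b,b')\le6$, and it contributes more than $r-1$ unless it is a node. So at most one such point is not a node, and that point has $r\le3$. In particular $D$ has a node. Changing the sign at this node changes the parity of the weight. If $t=5$, there are therefore only $15$ nontrivial sign functions of even weight. If $t=6$, then $D$ has six nodes, and $\binom64+\binom66=16$ sign functions have weight $4$ or $6$.

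We next show that a general rational quintic attains the bound. Irreducible rational quintics form an irreducible variety $V$ of dimension $14$, whose general member has six nodes. Let $V_2$ be the variety of six-nodal members of $V$ with a marked unordered pair of nodes. It has degree $15$ over $V$, and it is irreducible. Indeed, given distinct $t_1,t_1',t_2,t_2'\in\CC$ and $c_1,c_2\in\CC^*$, consider the triples $F$ of polynomials of degree at most $5$ with $F(t_i)=c_iF(t_i')$. These form a vector bundle over an irreducible base, and $V_2$ is the image of an open subset of it.

Fix $(a,b)$ as above. The pairs $(C,Y)$, where $Y\subset Z_C$ is an irreducible rational curve of bidegree $(a,b)$, depend on $5+9=14$ parameters. View $Z_C\to\PP^2$ as the projection of a quadric from a point of $\PP^3$. For given $Y$, a general point lies on no tangent line of $Y$, and its polar plane misses $\Sing Y$. Each point of $C$ has a single preimage on the quadric. So for a general pair, $Y$ maps birationally onto a quintic $D$ which is smooth at its points on $C$, and $C\in\QR(D)$.

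By Corollary~\ref{cor:finite} the map $(C,Y)\mapsto D$ has finite fibres, so it dominates $V$. For $(a,b)=(1,4)$ this gives a general $D\in V$ a conic of weight $6$. For $(a,b)=(2,3)$, mark the two nodes where $\varepsilon_C=1$. The resulting map to $V_2$ is dominant, since $V_2$ is irreducible. Hence on a general $D\in V$ all $15$ sign functions of weight $4$ occur as well. Thus $N(5)=16$, and Theorem~\ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\sharp\QR(D)\ge8$, then $d\le12g+108$ by Theorem~\ref{thm:genus}(iii), and Theorem~\ref{thm:main} gives the bound. For $k\ge3$, Proposition~\ref{prop:examples} gives a curve of degree $2^k$ and genus $1+(k-2)2^{k-1}$ with at least $k$ such conics.
\end{proof}

\begin{rem}\label{rem:open}
We expect that $N(d)=(1+o(1))\log_2d$, but we have not proved this. For $d\ge5000$, Theorem~\ref{thm:genus}(ii) and \eqref{eq:log} show that $\sharp\QR(D)<\log_2d$ unless
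\[
\tfrac13(\log_2d-8)<\frac{2g-2}d\le\log_2d-2 .
\]
So only this range of genera remains to be decided.
\end{rem}

\section{Application to branch curves of higher degree}

For $m\ge2$, define $N_m(d)$ in the same way as $N(d)$, with smooth curves of degree $2m$ in place of conics. We obtain a logarithmic bound which is uniform in $m$.

\begin{thm}
$N_m(d)$ is finite for $d>4m$, and $N_m(2^km)\ge k$. For $d\ge10^4m$,
\[
N_m(d)<3\log_2(d/m)+8 .
\]
\end{thm}

\begin{proof}
The branch curve in Lemma~\ref{lem:hodge} now has degree $2m\,\sharp A$, and the same proof gives $4w(\varepsilon_A)\ge d^2-2md\,\sharp A$. Finiteness follows as in Corollary~\ref{cor:finite}, and \eqref{eq:cube} becomes $\gamma\le km-3+d/2^k$. As in \eqref{eq:log}, if $D$ has at least $\lfloor\log_2(d/m)\rfloor$ such curves, then
\begin{equation}\label{eq:logm}
\gamma\le m\log_2(d/m)+m-3 .
\end{equation}
For the examples, apply the construction in Proposition~\ref{prop:examples} to the cover $s_i^2=q_i$, with general forms $q_i$ of degree $2m$. Take $M=\pi^*\mathcal O(m)$, which is very ample because the $s_i$ and the forms of degree $m$ embed the cover.

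Let $B_1,\dots,B_k$, $k\ge2$, be smooth curves of degree $2m$ even tangential to $D$. Step 1 and the Claim in Proposition~\ref{prop:bmy} do not use the degree of the $C_i$. In Step 2 take $\Delta_0=\frac12(B_1+B_2)$. It is lc, and $K_{\PP^2}+\Delta_0$ has degree $2m-3>0$. Each $B_i$ has Euler number $2m(3-2m)$ and meets $D$ in at most $md$ points, and $B_i\cdot B_j=4m^2$. Step 3 therefore gives
\[
(km-3+\alpha d)^2\le3\big(3+km(2m-3)+\alpha\gamma d\big)+3m^2\binom k2+\frac32\alpha^2(2\delta+kmd).
\]
If $d\ge3k^2m$, the choice $\alpha=km/d$ yields
\[
3\gamma\ge km-\frac92m-3-\frac{3km(km-3-\gamma)}{2d}>(k-5)m-3 .
\]
For $d\ge10^4m$, the integer $k=\lceil3\log_2(d/m)+8\rceil$ satisfies $d\ge3k^2m$. For this $k$ the last inequality contradicts \eqref{eq:logm}.
\end{proof}

\end{document}
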